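\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\nor{|\!|\!|}
\def\eps{\varepsilon}
\def\p{\partial}
\def\dif{{\mathord{{\rm d}}}}
\def\div{\mathord{{\rm div}}}
\def\<{\langle}
\def\>{\rangle}
\def\1{{\mathbf 1}}
\def\mE{{\mathbb E}}
\def\mN{{\mathbb N}}
\def\mP{{\mathbb P}}
\def\mR{{\mathbb R}}
\def\mZ{{\mathbb Z}}
\def\sA{{\mathscr A}}
\def\sF{{\mathscr F}}
\def\sM{{\mathscr M}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cQ{{\mathcal Q}}
\def\cR{{\mathcal R}}
\def\bB{{\mathbf B}}
\def\bK{{\mathbf K}}
\def\bS{{\mathbf S}}
\def\dd{{\mathsf d}}
\def\leq{\leqslant}
\def\geq{\geqslant}
\allowdisplaybreaks

\begin{document}

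\title[Explosion of stochastic kinetic equations]{The Critical Exponent for Explosion of Stochastic Kinetic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the critical exponent for stochastic kinetic Fokker--Planck equations with a super-linear term $|u|^{1+\gamma}\dif B$, where $B$ is white in time and either white or Riesz correlated in velocity. The equations may contain gradient noise and random coefficients which are H\"older continuous in position and velocity. The critical exponent is four times the one given by scaling and the mass bound. For velocity-time white noise, solutions are global for $\gamma<\frac12$ and explode with positive probability for $\gamma>\frac12$, whereas global existence was known for $\gamma<\frac18$. Below the critical exponent we also find the exact tail exponent of the supremum of the solution.
\end{abstract}

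\maketitle
\tableofcontents

\section{Introduction}

Let $(\Omega,\sF,\mP;(\sF_t)_{t\geq0})$ be a stochastic basis satisfying the usual conditions. It carries mutually independent Brownian motions $W^k$ and Gaussian noises $B^k(t,v)$, $k\in\mN$. Each $B^k$ is white in time and has covariance $\Lambda(v-v')$ in $v\in\mR^d$, where
$$
\Lambda(v)=|v|^{-\alpha},\ \ 0<\alpha<2\wedge d,\qquad\mbox{or}\qquad \Lambda=\delta_0,\ \ \alpha=d=1.
$$
Write $z=(x,v)\in\mR^{2d}$ for position and velocity. Let $a,b,\sigma,\Theta$ be predictable functions of $(t,\omega,z)$ with values in the symmetric $d\times d$ matrices, $\mR^d$, $\mR^d\otimes\ell^2$ and $\ell^2$, respectively. Summing over repeated indices, put
$$
\sA u:=\p^2_{v_iv_j}(a^{ij}u)+\div_v(bu)-v\cdot\nabla_xu,\qquad \sM^ku:=\div_v(\sigma^ku).
$$
For $\gamma>0$ we study the stochastic kinetic equation (SKE)
\begin{align}\label{SKE}
\dif u=\sA u\,\dif t+\sM^ku\,\dif W^k_t+|u|^{1+\gamma}\Theta^k\dif B^k,\qquad u(0)=u_0.
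\end{align}
Its linear part is the equation for the law of a Langevin process conditioned on a part of its noise; see \cite{PP,ZZ}. The factor $\Theta$ allows the noise to depend on position. For instance, it produces every covariance $R(x-x')\Lambda(v-v')$ with $R$ a nonzero, nonnegative, H\"older continuous covariance function. Up to the reflection $x\to-x$, the simplest case of \eqref{SKE} is
\begin{align}\label{Model}
\dif u=[\Delta_vu+v\cdot\nabla_xu]\dif t+|u|^{1+\gamma}\dif B\quad\mbox{in }\mR^2,
\end{align}
with $\dif B$ a velocity-time white noise. We ask for which $\gamma$ the solution can become unbounded in finite time.

\smallskip

For the one-dimensional heat equation with space-time white noise the answer is known. Mueller \cite{Mu91} proved global existence for $\gamma<\frac12$, and Krylov \cite[Section 8.4]{Kr} gave an analytic proof. Explosion was found by Mueller and Sowers \cite{MS} for large $\gamma$ and by Mueller \cite{Mu00} for all $\gamma>\frac12$. Salins \cite{Sa1} showed that it does not occur at $\gamma=\frac12$. For parabolic equations with colored noise, non-explosion was proved by Franzova \cite{Fr}, Choi and Han \cite{CH}, and Salins and Zhang \cite{SZ1}. The kinetic problem was introduced by Xiaolong Zhang and Xicheng Zhang \cite{ZZ}, who proved that \eqref{Model} is globally well posed for $\gamma<\frac18$. To our knowledge this exponent has not been improved, and no explosion result is available for it.

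All these proofs of global existence rest on the fact that the mass $\int u$ is a supermartingale. To see how far this can go, set
\begin{align}\label{nu}
\nu:=\frac{2-\alpha}{2\gamma},\qquad \gamma_c:=\frac{2-\alpha}{2d},\qquad\mbox{so that}\quad \frac d\nu=\frac\gamma{\gamma_c}.
$$
The natural scaling of \eqref{SKE} is $u\mapsto r^\nu u(r^2t,r^3x,rv)$. A peak of height $r^{-\nu}$ therefore needs only mass $r^{4d-\nu}$, and the mass bound excludes high peaks when $\gamma<\gamma_c/4$. This is the exponent $\frac18$ of \cite{ZZ}. For larger $\gamma$ the equation is supercritical with respect to the mass.

\smallskip

Our aim is to show that the true threshold is nevertheless $\gamma_c$. Throughout the paper we assume that for some $c_0,c_1>0$ and $\beta\in(0,1)$, and for all $t,\omega,z,z'$:
\begin{enumerate}
\item[{\bf (H$_0$)}] $2a-\sigma\sigma^*\geq c_0{\mathbb I}$.
\item[{\bf (H$_1$)}] $|b|\leq c_1$, and the norms of $a,\sigma,\Theta$ in $C^\beta_b(\mR^{2d})$ are at most $c_1$.
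\item[{\bf (H$_2$)}] $|\Theta(t,\omega,z)|\geq c_0$ and $\Theta(t,\omega,z)\cdot\Theta(t,\omega,z')\geq0$.
\item[{\bf (H$_3$)}] $u_0\in C^\beta_b(\mR^{2d})$ is nonrandom and $\int|z|^k|u_0|\dif z<\infty$ for all $k\geq0$.
\end{enumerate}
We prove the following.
\begin{enumerate}[(i)]
\item If $\gamma<\gamma_c$, the solution of \eqref{SKE} is global. For nonnegative $u_0\not\equiv0$ and $T>0$,
\begin{align}\label{Tail}
\mP\Big(\sup_{t\leq T}\|u(t)\|_{L^\infty}\geq N\Big)=N^{-(1-\gamma/\gamma_c)+o(1)},\qquad N\to\infty
\end{align}
(Theorems \ref{ThLow} and \ref{ThUp}).
\item If $\gamma>\gamma_c$, then for every nonnegative $u_0\not\equiv0$ and every $T>0$, the solution explodes by time $T$ with positive probability (Theorem \ref{ThLow}).
\item If $\gamma=\gamma_c$ and the coefficients do not depend on $x$, the solution is global (Theorem \ref{ThCr}).
\end{enumerate}
In particular, \eqref{Model} is globally solvable for all such data if and only if $\gamma\leq\frac12$. The gain of the factor four is due to the continuity of the noise in position. For every $\gamma>\gamma_c/4$, explosion does occur if the covariance is multiplied by $|x-x'|^{-\alpha'}$ with a small $\alpha'>0$ (Proposition \ref{PrRough}). We do not settle the case $\gamma=\gamma_c$ for coefficients depending on $x$. Also, {\bf (H$_3$)} asks for more decay than the integrability assumed in \cite{ZZ}.

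\smallskip

Let us describe the proofs. If the coefficients do not depend on $x$, one can compare $u$ with a solution that does not depend on $x$ either, and non-explosion becomes a parabolic question. This simple remark suggests the value $\gamma_c$. It is lost as soon as one coefficient depends on $x$, and this case is the main difficulty. We freeze the position in a narrow window and dominate $u$ there by an \emph{envelope} $U(t,v)$. The envelope solves the frozen parabolic equation with an extra drift, which pays for the freezing error at every height. This drift behaves like a small multiple of $U^{1+2/\nu}$, so it is critical for the scaling and would cause blow-up without the noise.

We control the drift by an occupation estimate: in expectation, mass spends only a time of order $r^2$ in regions where its average at scale $r$ is much larger than $r^{-\nu}$. The same estimate shows that the envelope quickly falls to a height independent of its initial value, so that the windows can be renewed. It also gives explosion, without the branching construction of \cite{MS,Mu00}. Indeed, for $\gamma>\gamma_c$ it bounds the quadratic variation of a weighted mass so strongly that, in the absence of explosion, this mass could not be the strict local martingale that it has to be.

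That super-linear noise can compensate an accretive drift was shown by Salins \cite{Sa2}, for drifts below the critical growth; see also \cite{SZ2}. The length scale $\rho$ of Section \ref{Sec5} is a stochastic form of the regularity scales and point-selection arguments used in nonlinear PDEs (cf.\ \cite{PQS}). The linear theory on which we rely is that of \cite{ZZ}.

\smallskip

Section \ref{Sec2} collects linear estimates and constructs the maximal solution. Section \ref{Sec3} contains the occupation estimate. Explosion and the lower bound in \eqref{Tail} are proved in Section \ref{Sec4}, global existence and the upper bound in Section \ref{Sec5}. Section \ref{Sec6} treats the critical case.

We write $A\lesssim A'$ for $A\leq CA'$, and $A\asymp A'$ if also $A'\lesssim A$. The constants $C,c>0$ may change from line to line and do not depend on the truncation level $N$ or on the scale $r$. We put $\<z\>:=(1+|z|^2)^{1/2}$, $\<f,g\>:=\int fg$, $\mE_s:=\mE(\cdot|\sF_s)$, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. The Euclidean ball with center $z$ and radius $R$ is $D_R(z)$, and $D_R:=D_R(0)$. Norms over an empty set are zero. A dyadic number is an integer power of $2$. Decreasing $\beta$, we assume $\beta<1-\frac\alpha2$, and we set $\kappa_0:=\beta/20$, $\kappa_1:=\kappa_0/20$.

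\section{Preliminaries}\label{Sec2}

\subsection{Linear equations}
For a scalar or $\ell^2$-valued function $H$, let
$$
\cE(H):=\iint H(x,v)\cdot H(x',v')\,\Lambda(v-v')\,\dif z\,\dif z'.
$$
The martingale $\int_0^t\<H^k,\dif B^k\>$ has quadratic variation $\int_0^t\cE(H)\dif s$. Choosing an orthonormal basis of test functions for the scalar product defined by $\Lambda$, we can write $B^k=\sum_le_l(v)W^{k,l}$ with bounded smooth $e_l$ and independent Brownian motions $W^{k,l}$.

Let $\cR_jf=\check\phi_j*f$ be the Littlewood--Paley blocks associated with the dilations $(r^3x,rv)$, and let $\chi_z$ be the translate to $z$ of a fixed cutoff function. We denote by $\bB^s_p$ the localized anisotropic Besov space of \cite{ZZ}, with norm
$$
\sup_z\sup_{j\geq0}2^{sj}\|\cR_j(\chi_zf)\|_{L^p(\mR^{2d}\times\Omega)}.
$$
We use the following result, which is Theorem 5.5 in the arXiv version of \cite{ZZ}.

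\begin{theorem}\label{ThZZ}
Let $\kappa\in(0,\beta]$ and $p\in[2,\infty)$. Let $w_0\in\bB^\kappa_p$ be $\sF_0$-measurable, and let $f\in L^\infty(0,T;\bB^{\kappa-2}_p)$ and $g\in L^\infty(0,T;\bB^{\kappa-1}_p(\ell^2))$ be predictable. Under {\bf (H$_0$)} and {\bf (H$_1$)}, the equation
$$
\dif w=[\sA w+f]\dif t+[\sM^kw+g^k]\dif W^k_t,\qquad w(0)=w_0,
$$
has a unique weak solution in $L^\infty(0,T;\bB^\kappa_p)$. Its norm is at most $C(d,p,\kappa,T,c_0,c_1)$ times the sum of the norms of $w_0,f,g$.
\end{theorem}

Put $w^\sharp(t,x,v):=w(t,x+tv,v)$. For $\kappa\in[0,1)$, reading $C^0$ as $L^\infty$, define
$$
\|F\|_{\kappa,p}:=\sup_z\big\|\,\|F\|_{C^\kappa(D_1(z))}\big\|_p,\qquad
\nor w\nor_{\kappa,p;T}:=\sup_z\big\|\,\|w^\sharp\|_{C^\kappa([0,T]\times D_1(z))}\big\|_p.
$$
An adapted field $w$ is \emph{regular} if $\nor w\nor_{\kappa,p;T}<\infty$ for some $\kappa>0$ and all $p,T$. We consider, in the sense of distributions,
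\begin{align}\label{Lin}
\begin{split}
\dif w={}&[\sA w+\p^2_{v_iv_j}F_2^{ij}+\div_vF_1+F_0]\dif t\\
&+[\sM^kw+\div_vG^k_1+G^k_0]\dif W^k_t+[\xi^kw+H^k]\dif B^k,\qquad w(0)=w_0.
\end{split}
\end{align}
Here $\xi$ is bounded in $\ell^2$, and $\xi$ and the free terms $F_i,G_i,H$ are predictable. We always require that for some $\kappa\in(0,\beta]$ and all $p,T$,
$$
\bK:=\|w_0\|_{\kappa,p}+\sup_{t\leq T}\big(\|(F_2,G_1)(t)\|_{\kappa,p}+\|(F_1,F_0,G_0,H)(t)\|_{0,p}\big)<\infty.
$$

\begin{proposition}\label{PrLin}
\begin{enumerate}[(i)]
\item Equation \eqref{Lin} has a unique regular solution, and for all large $p$,
\begin{align}\label{Hol}
\nor w\nor_{\kappa/20,p;T}\leq C\bK,
\end{align}
where $C$ depends on $\xi$ only through its bound. Existence and uniqueness also hold when $F_0,H$ are nonanticipating functionals of $w$ whose values at time $t$ are Lipschitz from $\nor\cdot\nor_{0,p;t}$ to $\|\cdot\|_{0,p}$, uniformly in $t\leq T$.
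\item If $w_0=0$ and the free terms vanish up to a stopping time $\tau$, then so does $w$.
\item Suppose that $F_0$ is the only free term and that $w_0,F_0\geq0$. Then $w\geq0$. For $\psi=\<z\>^k$, $k\geq0$, and any stopping time $\tau\leq T$,
\begin{align}
\mE_s\<w(\tau),\psi\>&\leq C\<w(s),\psi\>+C\mE_s\int_s^\tau\<F_0,\psi\>\dif t\quad\mbox{on }\{s\leq\tau\},\label{M1}\\
y\,\mP\Big(\sup_{t\leq\tau}\<w(t),\psi\>>y\Big)&\leq C\mE\<w_0,\psi\>+C\mE\int_0^\tau\<F_0,\psi\>\dif t,\quad y>0,\label{M2}
\end{align}
where $C$ does not depend on $\xi$. For signed $w_0,F_0$, the field $|w|$ is dominated by the solution with data $|w_0|,|F_0|$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) First let $\xi=0$. We have
$\sum_{k,l}|\cR_j(\chi_{z_0}H^ke_l)(z)|^2=\cE(\check\phi_j(z-\cdot)\chi_{z_0}H)$, and $\cE(|\check\phi_j|)\lesssim2^{\alpha j}$ by scaling. By Minkowski's inequality, the norm of $(H^ke_l)_{k,l}$ in $\bB^{-\alpha/2}_p(\ell^2)$ is at most $C\|H\|_{0,p}$, as in \cite[Section 7]{ZZ}. Note that $\kappa-1<-\alpha/2$. We may thus apply Theorem \ref{ThZZ}, adding the $W^{k,l}$ to the driving Brownian motions. We get a unique solution, bounded in $\bB^\kappa_p$ by $C\bK$.

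We measure increments in $L^p(D_1(z)\times\Omega)$, uniformly in $z$. A spatial shift by $y$, $|y|\leq1$, changes $w(t)$ by at most $C|y|^{\kappa/3}\bK$. Let $w_\eps$ be a standard mollification in $z$. The commutator of the mollifier with $v\cdot\nabla_x$ is a convolution whose kernel is bounded in $L^1$. Hence the equation and BDG's inequality bound $w_\eps^\sharp(t)-w_\eps^\sharp(s)$ by $C\eps^{-2}|t-s|^{1/2}\bK$. Taking $\eps=|t-s|^{1/5}$, we see that $w^\sharp$ has increments of order $\kappa/15$ in all variables. Sobolev's embedding gives \eqref{Hol}.

For Lipschitz functionals, which include $\xi w$, we use Picard's iteration. Let $\phi(t)$ be the distance in $\nor\cdot\nor_{0,p;t}$ between two fields, and $\tilde\phi(t)$ that between their images, with $\tilde\phi=0$ for $t\leq0$. By \eqref{Hol},
$$
\tilde\phi(t)\leq\tilde\phi(t-\eps)+C\eps^{\kappa/20}\phi(t).
$$
For small $\eps$ the iteration is therefore a contraction for $\sup_{t\leq T}2^{-t/\eps}\phi(t)$. This proves (i).

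For (ii) and (iii) we use approximation. If solutions of approximating equations satisfy \eqref{Hol} uniformly, a subsequence converges to a regular field weakly in $L^2([0,T]\times D_R\times\Omega)$ for every $R$. In both cases below one can pass to the limit in the linear weak formulation, and uniqueness identifies the limit as $w$.

(ii) Let $\tau$ take finitely many values $t_i$, and let $w_i$ be the solution with free terms multiplied by $\1_{t>t_i}$. Then $w_i$ vanishes on $[0,t_i]$, and $w=\sum_i\1_{\tau=t_i}w_i$. In general, take such stopping times $\tau_n\downarrow\tau\wedge T$, multiply the free terms by $\1_{t>\tau_n}$, and pass to the weak limit.

(iii) Mollifying $a,\sigma$ preserves {\bf (H$_0$)} by Jensen's inequality, and keeping only finitely many $e_l$ preserves \eqref{Hol}. So for positivity we may assume that $a,\sigma$ are Lipschitz and that the last term of \eqref{Lin} is $c^{k,l}w\,\dif W^{k,l}$ with $c$ bounded in $\ell^2$. Let $\varrho=\<z\>^{-2d-2}$. By Friedrichs' commutator lemma,
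\begin{align*}
\dif w_\eps={}&[\div_v(a\nabla_vw_\eps+R_\eps)-v\cdot\nabla_xw_\eps+R'_\eps+(F_0)_\eps]\dif t\\
&+[\sigma^k\cdot\nabla_vw_\eps+S^k_\eps]\dif W^k_t+(c^{k,l}w)_\eps\dif W^{k,l}_t,
\end{align*}
where $R_\eps\to(\div_va+b)w$, $R'_\eps\to0$ and $S_\eps\to(\div_v\sigma)w$ in $L^2(\varrho\,\dif z\,\dif t\,\dif\mP)$. Apply It\^o's formula to $\int(w_\eps^-)^2\varrho$ and absorb the gradient terms by {\bf (H$_0$)}. Since $|v\cdot\nabla_x\varrho|+|\nabla_v\varrho|\lesssim\varrho$ and $F_0\geq0$, letting $\eps\to0$ gives
$$
\mE\int(w^-(t))^2\varrho\lesssim\int_0^t\mE\int(w^-(s))^2\varrho\,\dif s.
$$
Thus $w\geq0$, and the last assertion follows by linearity.

Finally, test the equation with $\psi_R=\psi\<z/R\>^{-k-2d-2}$, $R\geq1$. We have $|\sA^*\psi_R|\leq C\psi_R$ uniformly in $R$. So
${\rm e}^{-Ct}\<w(t),\psi_R\>-\int_0^t{\rm e}^{-Cs}\<F_0,\psi_R\>\dif s$ is a continuous supermartingale. Optional stopping and $R\to\infty$ give \eqref{M1} and \eqref{M2}.
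\end{proof}

If coefficients and data do not depend on $x$, neither does the solution. All statements of Sections \ref{Sec2} and \ref{Sec3} hold for such solutions, with the same proofs, when integrals, weights and convolutions are taken in $v$ alone.

\subsection{The maximal solution}
Summing over a lattice of balls, we find for a regular $w$ a random variable $X$ such that
\begin{align}\label{X}
\sup_{t\leq T}\|w(t)\|_{C^\kappa(D_1(z))}\leq X\<z\>,\qquad \|X\|_p\lesssim\nor w\nor_{\kappa,p;T}\quad(p>2d).
\end{align}
We combine this with the elementary inequality, on a unit ball,
\begin{align}\label{Int}
\|\phi\|_{L^\infty}\lesssim\|\phi\|_{C^\kappa}^{1-\vartheta}\|\phi\|_{L^1}^{\vartheta},\qquad0<\vartheta\leq\kappa/(\kappa+2d).
\end{align}

Let $g_N(u):=(|u|\wedge N)^{1+\gamma}$ for $N\geq1$. By Proposition \ref{PrLin}, equation \eqref{SKE} with $g_N(u)$ in place of $|u|^{1+\gamma}$ has a unique regular solution $u_N$. Regarding $g_N(u_N)\Theta$ as a free term, we get
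\begin{align}\label{Poly}
\nor u_N\nor_{\kappa_0,p;T}\lesssim N^{1+\gamma}.
\end{align}
Both $u_N$ and the difference of two such solutions satisfy \eqref{Lin} with a bounded $\xi$ and no free terms. So the comparison principle holds, and \eqref{M1}, \eqref{M2} bound all weighted masses of $|u_N|$ uniformly in $N$. By \eqref{M2}, \eqref{X} and \eqref{Int} with small $\vartheta$,
\begin{align}\label{Dec}
\sup_{t\leq T,\,z}\<z\>^m|u_N(t,z)|\in L^p(\Omega)\quad\mbox{for all }m,p.
\end{align}
In particular $t\mapsto\|u_N(t)\|_{L^\infty}$ is continuous. Put
$$
\tau_N:=\inf\{t:\|u_N(t)\|_{L^\infty}\geq N\},\qquad \zeta:=\sup_N\tau_N.
$$
By Proposition \ref{PrLin}(ii), $u_{N'}=u_N$ on $[0,\tau_N]$ for $N'>N$. The resulting field $u$ on $[0,\zeta)$ is the \emph{maximal solution} of \eqref{SKE}, and $\zeta$ is its \emph{explosion time}.

Note that $u_N$ and $-u_N$ are dominated by the solutions with initial value $|u_0|$ driven by $B$ and $-B$, respectively. Hence upper bounds need only be proved for $u_0\geq0$.

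\subsection{Local estimates}
For $r\leq1$, the \emph{rescaling} at $(s,x_0,v_0)$ with scale $r$ is the substitution
\begin{align}\label{Sc}
(t,x,v)\mapsto(s+r^2t,\ x_0+r^2tv_0+r^3x,\ v_0+rv).
\end{align}
It preserves the form of \eqref{Lin} and the constants in {\bf (H$_0$)}, {\bf (H$_1$)}. It multiplies $b,F_1,G_0$ by $r$, the term $F_0$ by $r^2$, and $\xi,H$ by $r^{1-\alpha/2}=r^{\gamma\nu}$.

A \emph{local solution} in $D_R$ is an adapted field which satisfies \eqref{Lin} in $D_R$, the moment conditions on the field and on the data being required in $D_R$ only.

\begin{lemma}\label{LeInt}
Let $w$ be a local solution in $D_{R'}$, and let $F_1,F_2,G_0,G_1$ vanish up to a stopping time $\tau\leq T$. Put $\bS:=\sup_{(0,\tau]\times D_{R'}}(|w|+|F_0|+|\xi w+H|)$. For $R<R'$, $t_0>0$ and large $p$,
$$
\big\|\,\|w\|_{C^{\kappa_0}([t_0,\tau]\times D_R)}\big\|_p\leq C\|\bS\|_p,
$$
with $C$ independent of $\xi$. The same holds for $t_0=0$ if $\|w(0)\|_{C^\beta(D_{R'})}$ is added to $\bS$.
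\end{lemma}

\begin{proof}
Let $\chi(t,z)$ be smooth, supported in $D_{R'}$, equal to one on $[t_0,T]\times D_R$, and zero at $t=0$ if $t_0>0$. Since
$$
\chi\p^2_{v_iv_j}(a^{ij}w)=\p^2_{v_iv_j}(a^{ij}\chi w)-2\p_{v_i}(a^{ij}w\p_{v_j}\chi)+a^{ij}w\p^2_{v_iv_j}\chi,
$$
the field $\chi w$ solves \eqref{Lin} with $\xi=0$, where up to time $\tau$ we have $F_2=G_1=0$ and the other free terms are bounded by $C\bS$. By Proposition \ref{PrLin}(ii), removing the free terms after $\tau$ does not change the solution on $[0,\tau]$. Now apply \eqref{Hol}.
\end{proof}

The next lemma is an approximate maximum principle. Its main error term does not depend on the size of $w$.

\begin{lemma}\label{LeMax}
Let $w$ be a local solution in $D_2$ with $w(0)\leq0$, and let $\tau\leq\eta\leq1$ be a stopping time, $\eta$ being a constant. Suppose that up to time $\tau$ we have $|\xi|\leq K$, $F_0\leq0$, $G_0=0$, and that $|F_1|$, $|H|$ and the $C^{\kappa_0}(D_2)$-norms of $F_2,G_1$ are at most one. Put
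$$
\bS':=\|w(0)\|_{C^{\kappa_0}(D_2)}+\sup_{(0,\tau]\times D_2}(|w|+|F_0|).
$$
For every $m\geq1$ and large $p$ there is $C=C(m,p,K)$ such that
$$
\Big\|\sup_{[0,\tau]\times D_1}w^+\Big\|_p\leq C\eta^{\kappa_1}+C\eta^m\|\bS'\|_p.
$$
\end{lemma}

\begin{proof}
Let $\chi\geq0$ be a cutoff function supported in $D_2$ and equal to one on $D_{3/2}$. Let $w_1,w_2$ solve \eqref{Lin} in the whole space with coefficient $\xi\1_{(0,\tau]\times D_2}$. For $w_1$ take zero initial value and the free terms $\chi\1_{(0,\tau]}(F_1,F_2,G_1,H)$. For $w_2$ take the initial value $\chi w(0)$ and the free term $\chi\1_{(0,\tau]}F_0$. By Proposition \ref{PrLin},
$$
\Big\|\sup_{[0,\eta]\times D_2}|w_1|\Big\|_p\lesssim\eta^{\kappa_1},\qquad w_2\leq0,\qquad \Big\|\sup_{[0,\eta]\times D_2}|w_2|\Big\|_p\lesssim\|\bS'\|_p.
$$
In $D_{3/2}$ the field $w_3:=w-w_1-w_2$ has zero initial value and no free terms up to time $\tau$. For $1\leq R<R'\leq\frac32$, Lemma \ref{LeInt} gives
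$$
\Big\|\sup_{[0,\tau]\times D_R}|w_3|\Big\|_p\lesssim\eta^{\kappa_0}\Big\|\sup_{[0,\tau]\times D_{R'}}|w_3|\Big\|_p.
$$
Iterating this over $\lceil m/\kappa_0\rceil$ nested balls proves the lemma.
\end{proof}

\section{An occupation estimate}\label{Sec3}

The \emph{$r$-cells} are the sets $r^3(i+[0,1)^d)\times r(j+[0,1)^d)$ with $i,j\in\mZ^d$. By {\bf (H$_1$)} and {\bf (H$_2$)} there is a dyadic $r_*\leq1$ such that $\Theta(z)\cdot\Theta(z')\geq c_0^2/2$ whenever $z,z'$ lie in one $r$-cell, $r\leq r_*$. For such a cell $Q$ and a function $H\geq0$,
\begin{align}\label{Cell}
\cE(H)\gtrsim\cE(H\Theta)\gtrsim\cE(H\1_Q)\gtrsim r^{-\alpha}\Big(\int_QH\Big)^2.
\end{align}
For white noise the last step is the Cauchy--Schwarz inequality in $v$.

Fix $k_0\geq4d$ with $(k_0-2d-1)(1+\gamma)\geq k_0$. Let $\varphi=c\<z\>^{-k_0}$ have integral one, and put $\varphi_r(x,v):=r^{-4d}\varphi(r^{-3}x,r^{-1}v)$. Then
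\begin{align}\label{Phi}
r^{-1}|\nabla_v\varphi_r|+|\nabla_v^2\varphi_r|+|v\cdot\nabla_x\varphi_r|\lesssim r^{-2}\varphi_r,\qquad \varphi_r\asymp\varphi_{r/2}.
\end{align}

In this section $w\geq0$ is a regular solution of
$$
\dif w=[\sA w+f]\dif t+\sM^kw\,\dif W^k_t+g_N(w)\Theta^k\dif B^k,\qquad f\geq0,
$$
and $\tau\leq T$ is a stopping time up to which $w\leq N$. Define
$$
M_t:=\int w(t),\qquad Y_r:=\varphi_r*w,\qquad q_r(t,z):=\cE\big(\varphi_r(z-\cdot)w^{1+\gamma}(t)\Theta(t)\big).
$$
The values of $Y_r(t)$ on one $r$-cell are comparable.

\begin{lemma}\label{LeOcc}
We have $q_r\gtrsim r^{-\alpha}Y_r^{2+2\gamma}$ for $r\leq r_*$. There is a constant $K\geq1$ such that, with $L:=Kr^{-\nu}$ and for all $s\geq0$,
\begin{align}
\mE_s\int_{s\wedge\tau}^\tau\int_{Y_r>L}L^\gamma Y_r^{-1-\gamma}q_r\,\dif z\dif t&\lesssim\mE_s[M_\tau\1_{s<\tau}],\label{O1}\\
\mE_s\int_{s\wedge\tau}^\tau\int_{Y_r>L}(Y_r/L)^{1+\gamma}\,\dif z\dif t&\lesssim r^{\nu+2}\,\mE_s[M_\tau\1_{s<\tau}].\label{O2}
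\end{align}
Moreover, for every $L'>0$,
\begin{align}\label{O3}
\mE\int_0^\tau\int_{Y_{r_*}\leq L'}q_{r_*}\dif z\dif t\lesssim L'\sup_{t\leq T}\mE M_{t\wedge\tau}.
\end{align}
\end{lemma}

\begin{proof}
Label the $r$-cells by $n\in\mZ^{2d}$, starting from the one containing $z$, and let $\bar w_n$ be the average of $w$ over the cell $Q_n$. Since $Y_r(z)\lesssim\sum_n\<n\>^{-k_0}\bar w_n$, there is an $n$ with $\bar w_n\gtrsim\<n\>^{k_0-2d-1}Y_r(z)$. By Jensen's inequality and the choice of $k_0$,
$$
\int_{Q_n}\varphi_r(z-\cdot)w^{1+\gamma}\gtrsim\<n\>^{-k_0}\bar w_n^{1+\gamma}\gtrsim Y_r(z)^{1+\gamma}.
$$
The lower bound for $q_r$ follows from \eqref{Cell}.

Fix $z$, and put $y_t:=Y_r^\sharp(t,z)$ and $q_t:=q_r^\sharp(t,z)$. Test the equation with $\varphi_r((x+tv,v)-\cdot)$. By \eqref{Phi}, up to time $\tau$,
\begin{align}\label{Y}
\dif y_t=\big[{\mathfrak b}_ty_t+(\varphi_r*f)^\sharp\big]\dif t+\dif m_t,\qquad|{\mathfrak b}_t|\leq Cr^{-2},
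\end{align}
where $m$ is a continuous martingale with $\dif\<m\>_t\geq q_t\dif t$. Consider the convex function
$$
\Phi(y):=\int_0^y\big(1-(L/y')^\gamma\big)^+\dif y'.
$$
It satisfies $0\leq\Phi(y)\leq y$, $0\leq\Phi'(y)\leq\1_{y>L}$ and $\Phi''(y)=\gamma L^\gamma y^{-1-\gamma}\1_{y>L}$. Since $2\gamma\nu=2-\alpha$,
$$
\Phi''(y_t)q_t\gtrsim K^{2\gamma}r^{-2}L\,(y_t/L)^{1+\gamma}\1_{y_t>L}\geq K^{2\gamma}r^{-2}y_t\1_{y_t>L}.
$$
For large $K$, the drift of $\Phi(y_t)$ is therefore at least $\frac14\Phi''(y_t)q_t$. It\^o's formula yields
$$
\mE_s\int_{s\wedge\tau}^\tau\Phi''(y_t)q_t\dif t\leq4\mE_s[y_\tau\1_{s<\tau}].
$$
Integrating in $z$, we get \eqref{O1} and \eqref{O2}. For \eqref{O3}, take instead $\Phi(0)=\Phi'(0)=0$ and $\Phi''=\1_{[0,L']}$, so that $0\leq\Phi'\leq L'$.
\end{proof}

\section{Explosion above the critical exponent}\label{Sec4}

\begin{theorem}\label{ThLow}
Let $u_0\geq0$, $u_0\not\equiv0$, $\gamma\neq\gamma_c$ and $T>0$. There is $c>0$ such that for all $N\geq1$,
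$$
\mP(\tau_N\leq T)\geq cN^{-(1-\gamma/\gamma_c)^+}.
$$
In particular, $\mP(\zeta\leq T)>0$ if $\gamma>\gamma_c$.
\end{theorem}

\begin{proof}
We may assume $N>\|u_0\|_{L^\infty}$. Apply Section \ref{Sec3} to $w=u_N$ with $f=0$, and write $u$ for $u_N$. Let $\psi:=\varphi_{r_*}$. By \eqref{Y} with $z=0$, the process
$Z_t:=\<u(t),\psi\>\exp(-\int_0^t{\mathfrak b}_s\dif s)$
is a martingale comparable with $\<u(t),\psi\>$ on $[0,T]$. Up to time $T\wedge\tau_N$,
\begin{align}\label{Z}
c_2Z_t^{2+2\gamma}\leq\frac{\dif\<Z\>_t}{\dif t}\lesssim Z_t^2+\cE(\psi u^{1+\gamma}(t))
\end{align}
for some $c_2>0$. For $S>1\vee Z_0$ let
$$
\tau:=T\wedge\tau_N\wedge\inf\{t:Z_t\geq S\},\qquad \mu:=N^{(1-\gamma/\gamma_c)^+}.
$$
We divide the proof into three steps.

(i) We sort the points by scale. Let $r_n:=2^{-n}r_*$ for $n\geq0$, and let $K'$ be a large multiple of $K$. Let $E_n(t)$ be the set of $z$ for which $n$ is the largest integer with $Y_{r_n}(t,z)>K'r_n^{-\nu}$. Let $E_{-1}(t)$ be the set of $z$ for which there is no such integer, and put $r_{-1}:=r_*$. For $t\leq\tau$ and $n\geq0$, the set $E_n(t)$ is empty unless $r_n^{-\nu}\leq N$.

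Let $\cQ_n(t)$ be the family of $r_n$-cells which meet $E_n(t)$, and put $e_Q:=\cE(u^{1+\gamma}\1_Q)$. For $n\geq0$, the maximality of $n$ and $\varphi_r\asymp\varphi_{r/2}$ give
\begin{align}\label{Lev}
Kr_n^{-\nu}<Y_{r_n}\lesssim r_n^{-\nu}\quad\mbox{on each }Q\in\cQ_n(t).
\end{align}
On the cells of $\cQ_{-1}(t)$ we have $Y_{r_*}\lesssim1$. By \eqref{Cell}, $q_{r_n}\gtrsim r_n^{-8d}e_Q$ on $Q$. Since $\mE M_{t\wedge\tau}\lesssim1$ by \eqref{M1}, the estimates \eqref{O1} and \eqref{O3} imply
\begin{align}\label{eQ}
\mE\int_0^\tau\sum_{Q\in\cQ_n(t)}e_Q\,\dif t\lesssim r_n^{4d-\nu},\qquad n\geq-1.
\end{align}

(ii) We bound the quadratic variation of $Z$. Let $Q,Q'$ be $r_n$-cells with velocity indices $j,j'$. The mixed term of $\cE$ between $u^{1+\gamma}\1_Q$ and $u^{1+\gamma}\1_{Q'}$ is at most
\begin{align}\label{Mix}
C\<j-j'\>^{-\alpha}(e_Qe_{Q'})^{1/2}.
\end{align}
This is the Cauchy--Schwarz inequality if the velocity cubes touch, and follows from \eqref{Cell} otherwise. Let $p_j$ be $r_n^{3d}$ times the sum of $\sup_Q\psi$ over those $Q\in\cQ_n(t)$ which have velocity index $j$. Then
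$$
\cE(\psi u^{1+\gamma}\1_{E_n})\lesssim r_n^{-3d}\Big(\sup_j\sum_{j'}\<j-j'\>^{-\alpha}p_{j'}\Big)\sum_{Q\in\cQ_n(t)}e_Q.
$$
Clearly $p_j\lesssim1$. As $k_0\geq4d$, we have $\varphi_r(z)\lesssim|z|^{-k_0}$, and hence $\psi*\varphi_r\lesssim\psi$. With $\mu_n:=r_n^{d-\nu}$, it follows from \eqref{Lev} that for $t\leq\tau$,
$$
\sum_jp_j\lesssim\mu_n^{-1}\int\psi Y_{r_n}\lesssim S/\mu_n.
$$
For $n=-1$ the bound $\sum_jp_j\lesssim S/\mu_n$ is trivial. Put $\eps:=\alpha/(2d)$. Since $\<j\>^{-\alpha}\in\ell^{1/\eps}(\mZ^d)$, H\"older's inequality bounds the supremum above by $C(S/\mu_n)^{1-\eps}$. By \eqref{eQ},
\begin{align}\label{an}
\mE\int_0^\tau\cE(\psi u^{1+\gamma}\1_{E_n})\dif t\lesssim S^{1-\eps}\mu_n^\eps.
\end{align}
The $\mu_n$, $n\geq0$, form a geometric sequence with ratio different from one, and $\mu_n\lesssim\mu$ when $r_n^{-\nu}\leq N$. We sum the square roots of \eqref{an} by Minkowski's inequality. Then \eqref{Z} and Gronwall's inequality give $\mE Z_\tau^2\lesssim S^{1-\eps}\mu^\eps$. Thus
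\begin{align}\label{Up}
\mP(Z_\tau=S)\leq CS^{-1}(\mu/S)^\eps.
\end{align}

(iii) We show that $\mP(\tau<T)\geq c/S$. Write $Z_{t\wedge\tau}=\mathsf b(\<Z\>_{t\wedge\tau})$ with a Brownian motion $\mathsf b$ started at $Z_0$ (see \cite[Chapter V]{RY}). Let $\mathsf h$ be the time at which $\mathsf b$ hits $S$. Suppose that $\mathsf b$ stays positive until $\mathsf h$ and that $\int_0^{\mathsf h}\mathsf b^{-2-2\gamma}\dif s<c_2T$. Then $\tau<T$, because by \eqref{Z},
$$
c_2\tau\leq\int_0^\tau Z_t^{-2-2\gamma}\dif\<Z\>_t\leq\int_0^{\mathsf h}\mathsf b^{-2-2\gamma}\dif s.
$$
The probability that $\mathsf b$ hits $S$ before $0$ is $Z_0/S$. Conditionally on this, $\mathsf b$ is a three-dimensional Bessel process $\mathsf r$ up to time $\mathsf h$. Therefore
$$
\mP(\tau<T)\geq\frac{Z_0}S\,\mP\Big(\int_0^\infty\mathsf r^{-2-2\gamma}\dif s<c_2T\Big).
$$
The last probability is positive. Indeed, $\mathsf r$ can reach any level $y$ in an arbitrarily short time while staying above $Z_0/2$. By scaling, the rest of the integral is distributed as $y^{-2\gamma}$ times a finite random variable.

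Together with \eqref{Up}, this gives $\mP(\tau_N<T)\geq S^{-1}(c-C(\mu/S)^\eps)$. It remains to take for $S$ a large multiple of $\mu$.
\end{proof}

The same proof shows that the mass-critical exponent cannot be exceeded when the noise decorrelates in position at all scales.

\begin{proposition}\label{PrRough}
Let $0<\alpha'<(2-\alpha)/3$, and replace the $B^k$ by noises on $\mR^{2d}$ with covariance $|x-x'|^{-\alpha'}\Lambda(v-v')$. If $\gamma>(2-\alpha-3\alpha')/(8d)$, $u_0\geq0$ and $u_0\not\equiv0$, then $\mP(\zeta\leq T)>0$ for all $T>0$.
\end{proposition}

\begin{proof}
The new kernel is nonnegative and homogeneous of degree $-(\alpha+3\alpha')$ under $(r^3x,rv)$. The bounds $\cE(|\check\phi_j|)\lesssim2^{\alpha j}$ and \eqref{Cell} hold with $\alpha+3\alpha'$ in place of $\alpha$. With this replacement, also in $\nu$, Sections \ref{Sec2} and \ref{Sec3} and steps (i) and (iii) above apply to $u_N$ without change. The assumption on $\gamma$ reads $\nu<4d$.

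In \eqref{Mix} we gain the factor $\<i-i'\>^{-\alpha'}$, where $i,i'$ are the position indices. The resulting kernel lies in $\ell^{1/\eps}(\mZ^{2d})$ for small $\eps$. Since $\sum_{Q\in\cQ_n}\sup_Q\psi\lesssim Sr_n^{\nu-4d}$, H\"older's inequality on $\mZ^{2d}$ and \eqref{eQ} give \eqref{an} with $\mu_n=r_n^{4d-\nu}$. So \eqref{Up} holds with $\mu=1$.
\end{proof}

\section{Global existence below the critical exponent}\label{Sec5}

\begin{theorem}\label{ThUp}
Let $0<\gamma<\gamma_c$. Then $\zeta=\infty$ almost surely. For all $T,\eps>0$ there is $C>0$ such that for all $N\geq1$,
$$
\mP\Big(\sup_{t\leq T}\|u(t)\|_{L^\infty}\geq N\Big)\leq CN^{-(1-\gamma/\gamma_c)+\eps}.
$$
\end{theorem}

By Theorems \ref{ThLow} and \ref{ThUp}, for nonnegative $u_0\not\equiv0$ this supremum has a finite moment of order $p>0$ exactly when $p<1-\gamma/\gamma_c$.

In this section $\nu>d$, $u_0\geq0$, and $u$ stands for $u_N$. We use the parameters
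\begin{align}\label{Par}
h:=N^{-\theta},\qquad r_0:=h^{d+4},\qquad \Delta:=h^{2d+6},\qquad L_0:=h^{-A}
\end{align}
and
$$
\eta:=h^{\beta/4},\qquad\lambda:=h^{2\delta/\kappa_0},\qquad\Gamma:=\lambda^{-2d/(\nu-d)}.
$$
First we fix $\delta>0$ so small that
\begin{align}\label{Del}
\lambda^{-d-2}\Gamma^{\nu+2}\leq h^{-\beta/4},\qquad h^{-2\delta}\eta^{\kappa_1}\leq h^\delta.
\end{align}
The exponents $C_1,C_2,C_3$ below, and the number $A$ chosen in Corollary \ref{CoEnv}, depend only on $d,\alpha,\gamma$. Then $\theta>0$ is any sufficiently small number; in particular $L_0$ and $r_0^{-\nu}$ are at most $N^{1/2}$. Finally $N$ is large. Multiplicative constants may depend on $\theta$.

An event is \emph{negligible} if its probability is $O(h^m)$ for every $m$. All such bounds will be uniform in the boxes, windows and stopping times involved. A union of $N^C$ negligible events is then negligible.

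For example, \eqref{M2} gives $\sup_{t\leq T+1}\int\<z\>^ku(t)\leq h^{-k/2}$ with probability $1-O(h^{k/2})$. In that case $\|u(t)\|_{L^1(D_1(z))}\lesssim\<z\>^{-k/2}$ for $|z|\geq1/h$. By \eqref{Poly}, the variable $X$ of \eqref{X} is at most $N^{2+\gamma}$ outside a negligible event. As $k$ is arbitrary, \eqref{Int} shows that outside a negligible event,
\begin{align}\label{Far}
u(t,z)\leq1\qquad\mbox{for }t\leq T+1,\ |z|\geq1/h.
\end{align}

\subsection{The envelope}
Fix a stopping time $\varsigma\leq T$ and a point $\bar x$ with $|\bar x|\leq1/h$. In this subsection and in Lemma \ref{LeCom}, time is counted from $\varsigma$, and the filtration and the noises are shifted accordingly. Let $\bar a,\bar\sigma,\bar\Theta$ be the coefficients evaluated at $(\bar x,v)$. The envelope $U(t,v)$ is the solution of
\begin{align}\label{Env}
\dif U=[\p^2_{v_iv_j}(\bar a^{ij}U)+f]\dif t+\div_v(\bar\sigma^kU)\dif W^k_t+g_N(U)\bar\Theta^k\dif B^k
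\end{align}
with $U(0,v)=L_0{\rm e}^{3-\<hv\>}$, where
\begin{align*}
f(t,v)&:=h^{\beta/2}\rho(t,v)^{-\nu-2}\1_{|v|\leq2/h},\\
\rho(t,v)&:=r_0\wedge\inf_{0\leq s\leq t,\ v'\in\mR^d}\Big\{(|U(s,v')|\wedge N)^{-1/\nu}+\dd\big((t,v),(s,v')\big)\Big\},
\end{align*}
and $\dd((t,v),(s,v')):=|t-s|^{1/2}+|v-v'|$.

We have $N^{-1/\nu}\leq\rho\leq r_0$, and $f(t,v)$ is a bounded Lipschitz functional of the restriction of $U$ to $[0,t]\times D_1(v)$. By Proposition \ref{PrLin}, $U$ is well defined and nonnegative, and $\nor U\nor_{\kappa_0,p;1}\lesssim N^C$. Its initial value satisfies $|\nabla U(0)|\leq U(0)$, and $U(0,v)\geq L_0$ for $|v|\leq2/h$. We put $U(s):=U(0)$ for $s<0$. The function $\rho$ is continuous, and
\begin{align}\label{Tri}
\rho(t,v)\leq\rho(s,v')+\dd\big((t,v),(s,v')\big)\quad(0\leq s\leq t),\qquad U\wedge N\leq\rho^{-\nu}.
\end{align}
Let $\tau^0:=h^3\wedge\inf\{t:\|U(t)\|_{L^\infty}\geq N/4\}$.

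\begin{lemma}\label{LeReg}
Outside a negligible event, the following hold for all $t\in[0,\tau^0]$:
\begin{align}
&U(t,v)\leq\<v\>^{-d-1}&&\mbox{if }|v|\geq h^{-2},\label{R1}\\
&|U(s,v')-U(t,v)|\leq h^{-\delta}\rho^{-\nu}(\dd/\rho)^{\kappa_0}&&\mbox{if }|v|\leq h^{-2},\ s\leq t,\ \dd<\rho/2.\label{R2}
\end{align}
Here $\rho=\rho(t,v)$ and $\dd=\dd((t,v),(s,v'))$.
\end{lemma}

\begin{proof}
By \eqref{M2}, $\sup_{t\leq1}\int\<v\>^kU(t)\leq h^{-3k/2}$ with probability $1-O(N^Ch^{k/2})$, where $C$ does not depend on $k$. Then $\|U(t)\|_{L^1(D_1(v))}\lesssim\<v\>^{-k/4}$ for $|v|\geq h^{-2}$, and \eqref{R1} follows as \eqref{Far} did.

Take a dyadic $r\in[N^{-1/\nu}/20,r_0]$, a time $s_0\in r^2\mN_0\cap[0,1]$, and $v_0\in d^{-1}r\mZ^d$ with $|v_0|\leq2h^{-2}$. Rescale $r^\nu U$ at $(s_0,v_0)$, and consider it on $[0,3]\times D_3$. Stop at $\tau^0$, or when $\rho\leq r$ at some point of the ball. Up to then the quantity $\bS$ of Lemma \ref{LeInt} is bounded by a constant. If $s_0=0$ and we do not stop at once, the same is true of the Lipschitz norm of the initial value. By Lemma \ref{LeInt} and Chebyshev's inequality, outside a negligible event the $C^{\kappa_0}$-norm on $[1,3]\times D_2$, up to the stopping time, is at most $h^{-\delta/2}$ for all these boxes. For $s_0=0$ this holds on $[0,3]\times D_2$.

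Given $(t,v)$, choose $r\in(\rho/20,\rho/10]$ and $v_0$ with $|v-v_0|<r$. Choose $s_0$ with $t-s_0\in[2r^2,3r^2)$, or $s_0=0$ if $t<2r^2$. By \eqref{Tri}, $\rho\geq4r$ in this box up to time $t$, so it has not been stopped. This gives \eqref{R2} for $\dd\leq r$. For $r<\dd<\rho/2$, both values of $U$ lie in $[0,(\rho/2)^{-\nu}]$ by \eqref{Tri}, and \eqref{R2} holds because $h$ is small.
\end{proof}

Let $\tau$ be the minimum of $\tau^0$ and of the infimum of the times at which \eqref{R1} or \eqref{R2} fails. By continuity both properties hold on $[0,\tau]$. Put
$$
M_t:=\int U(t,v)\dif v,\qquad J(t):=\int_{t\wedge\tau}^\tau\int f\,\dif v\dif s.
$$
By \eqref{R1}, $M_\tau\lesssim Nh^{-2d}$. The next lemma is the place where $\gamma<\gamma_c$ is needed. Its second bound does not involve $L_0$.

\begin{lemma}\label{LeEnv}
We have $\mE M_\tau\leq h^{-C_2}L_0$, and $\mE_sJ(s+3\Delta/h)\leq h^{-C_2}$ for all $s\geq0$.
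\end{lemma}

\begin{proof}
(i) We first bound the drift by the mass. Call $(t',v')$ a \emph{summit} if $0\leq t'\leq\tau$, $|v'|\leq h^{-2}$ and
$$
\rho':=\rho(t',v')=U(t',v')^{-1/\nu}<r_0.
$$
By \eqref{R2} and the choice of $\lambda$,
\begin{align}\label{Sum}
U\geq\tfrac12(\rho')^{-\nu}\quad\mbox{on }[t'-(\lambda\rho')^2,t']\times D_{\lambda\rho'}(v').
\end{align}
For dyadic $r$, let $\cC_r$ be the union of these cylinders over all summits with $\rho'\in(r/2,r]$. Only $O(\log N)$ values of $r$ occur.

Let $y=(t,v)$ satisfy $t\leq\tau$, $|v|\leq2/h$ and $\rho(y)<r_0$. The infimum defining $\rho(y)$ is attained, and by \eqref{Tri} a minimizer $(t',v')$ is a summit, with $\rho(y)=\rho'+\dd(y,(t',v'))$. Every point $y'$ of its cylinder has time at least $t-2r_0^2\geq t-\Delta$ and satisfies $\rho'+\dd(y,y')\lesssim\rho(y)$. Averaging over the cylinder, we get
$$
\rho(y)^{-\nu-2}\lesssim\sum_r(\lambda r)^{-d-2}\int_{\cC_r(t-\Delta)}\big(r+\dd(y,y')\big)^{-\nu-2}\dif y',
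$$
where $\cC_r(t)$ denotes the part of $\cC_r$ after time $t$. Since $\nu>d$, the integral of the last kernel over $y\in\mR^{1+d}$ equals $Cr^{d-\nu}$. The points with $\rho=r_0$ contribute at most $h^{-C_1}$ to $J$. Hence
\begin{align}\label{J}
J(t+\Delta)\leq h^{-C_1}+Ch^{\beta/2}\lambda^{-d-2}\sum_rr^{-\nu-2}|\cC_r(t)|,\qquad t\geq-\Delta.
\end{align}

Apply Section \ref{Sec3} to $U$. By \eqref{Del}, $\Gamma r\leq r_*$. On $\cC_r$ we have, by \eqref{Sum},
$$
Y_{\Gamma r}\gtrsim(\lambda/\Gamma)^dr^{-\nu}=\lambda^{-d}(\Gamma r)^{-\nu},
$$
so that $Y_{\Gamma r}>K(\Gamma r)^{-\nu}$ there. Thus \eqref{O2} gives
$\mE_t|\cC_r(t)|\lesssim(\Gamma r)^{\nu+2}\mE_t[M_\tau\1_{t<\tau}]$ for $t\geq0$. The part of $\cC_r$ at negative times has measure at most $2r^{\nu+2}M_0$, by \eqref{Sum} and Chebyshev's inequality. From \eqref{J} and \eqref{Del} we obtain, for large $N$,
\begin{align}
\mE_tJ(t+\Delta)&\leq h^{-C_1}+h^{\beta/5}\,\mE_t[M_\tau\1_{t<\tau}],\qquad t\geq0,\label{J1}\\
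\mE J(0)&\leq h^{-C_1}+h^{\beta/5}(\mE M_\tau+M_0).\label{J2}
\end{align}
By \eqref{M1}, $\mE M_\tau\lesssim M_0+\mE J(0)$. Since $M_0\lesssim h^{-d}L_0$, the first assertion follows from \eqref{J2}.

(ii) Fix $s$ and put $m(t):=\mE_s[M_\tau\1_{t<\tau}]$ for $t\geq s$. This function is nonincreasing. For $t'\in[t+\Delta,t+2\Delta]$, \eqref{M1} gives
$$
m(t+2\Delta)\leq m(t')\lesssim\mE_s[M_{t'}\1_{t'<\tau}]+\mE_sJ(t+\Delta).
$$
Let $L':=(h\Delta)^{-1/\gamma}$. For $t'<\tau$, by \eqref{R1},
$$
M_{t'}\lesssim1+\int_{|v|\leq h^{-2}}Y_{r_*}\lesssim h^{-2d}L'+h\Delta\int_{Y_{r_*}>L'}Y_{r_*}^{1+\gamma}.
$$
We average over $t'$ and use \eqref{O2} with $r=r_*$, together with \eqref{J1}. For large $N$,
$$
m(t+2\Delta)\leq C(h^{-2d}L'+h^{-C_1})+\tfrac12m(t).
$$
As $m(s)\lesssim Nh^{-2d}$, after $\lfloor1/h\rfloor$ iterations we get $m(s+2\Delta/h)\lesssim h^{-2d}L'+h^{-C_1}$. One more application of \eqref{J1} finishes the proof.
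\end{proof}

Call a time $t\leq\tau$ \emph{high} if $\rho(t,v)^{-\nu}>L_0/3$ for some $|v|\leq1/h$.

\begin{corollary}\label{CoEnv}
We have $\mP(\tau<h^3)\leq h^{-C_3}L_0N^{d/\nu-1}$. If $A$ is large enough, then outside a negligible event the high times have measure at most $h^{2d+4}$.
\end{corollary}

\begin{proof}
The event $\tau<\tau^0$ is negligible. If $\tau=\tau^0<h^3$, then $U(\tau,v)=N/4$ at some $v$, and $(\tau,v)$ is a summit. By \eqref{Sum} and \eqref{Del},
$M_\tau\gtrsim\lambda^dN^{1-d/\nu}\geq hN^{1-d/\nu}$.
The first assertion follows from Lemma \ref{LeEnv} and Markov's inequality.

Let $r_1:=(L_0/3)^{-1/\nu}$. At a high time, \eqref{Tri} shows that $\rho\leq2r_1$ on a ball of radius $r_1$. Hence $\int f\,\dif v\geq ch^{\beta/2}r_1^{d-\nu-2}\geq hL_0^{2/\nu}$. Choose $A$ with $2A/\nu\geq C_2+2d+6$. By Lemma \ref{LeEnv}, for every $s$ the $\sF_s$-conditional expectation of the measure of high times after $s$ is at most
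$$
3\Delta/h+h^{-C_2-1}L_0^{-2/\nu}\leq4\Delta/h.
$$
By successive conditioning, as in Khasminskii's lemma, the $k$-th moment of their total measure is at most $k!(4\Delta/h)^k$. Since $\Delta/h=h^{2d+5}$, the second assertion follows.
\end{proof}

\subsection{Comparison with the envelope}
Let $\pi$ be the projection of $\mR^d$ onto the closed ball with center $\bar x$ and radius $2h$. Let $\hat a,\hat\sigma,\hat\Theta$ agree with $a,\sigma,\Theta$ up to time $\varsigma$, and be evaluated at $(\pi x,v)$ afterwards. Let $\hat u$ be the solution of the truncated equation with these coefficients, the same $b$, and the initial value $u_0$. Then $\hat u=u$ up to time $\varsigma$. Also, $\hat u\geq0$ satisfies \eqref{Poly}, \eqref{Dec} and \eqref{Far}. After time $\varsigma$ the new coefficients differ from the frozen ones by at most $Ch^\beta$, everywhere.

\begin{lemma}\label{LeCom}
Let $\Omega_0$ be the event that $\|u\|_{L^\infty}\leq L_0$ at time $\varsigma$. On $\Omega_0$, outside a negligible event,
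$$
\hat u(t,x,v)<U(t,v)+h^\beta\rho(t,v)^{-\nu}\qquad\mbox{for all }t\in[0,\tau],\ (x,v)\in\mR^{2d}.
$$
\end{lemma}

\begin{proof}
Let $\tau^*$ be the first time at which the inequality fails. We first derive an estimate in a fixed family of small boxes, and then apply it at a point of contact.

(i) Take a dyadic $r\in[N^{-1/\nu}/20,r_0]$, a time $s\in\eta r^2\mN_0\cap[0,1]$, and $z_0\in d^{-1}r^3\mZ^{2d}$ with $|z_0|\leq1+1/h$. The corresponding box is the image of $[0,2\eta]\times D_2$ under \eqref{Sc}. There are at most $N^C$ boxes, and $|v|\leq2/h$ in each. We work on the $\sF_s$-event on which $\Omega_0$ holds, $s<\tau\wedge\tau^*$, and $\rho>r$ at the bottom of the box. We stop at $\tau\wedge\tau^*$, at the top of the box, or when $\rho\leq r$ at some point of the box.

Let $\tilde U$ and $w$ be the rescalings of $r^\nu U$ and $h^{-\beta}r^\nu(\hat u-U)$. Up to the stopping time we have $0\leq\tilde U\leq1$, $0\leq r^\nu\hat u\leq2$ and $w\leq(r/\rho)^\nu\leq1$. The field $w$ is a local solution of \eqref{Lin} with the rescaled coefficients $\hat a,rb,\hat\sigma$, with $|\xi|\lesssim1$, $G_0=0$, and
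\begin{gather*}
F_2=h^{-\beta}(\hat a-\bar a)\tilde U,\qquad G_1=h^{-\beta}(\hat\sigma-\bar\sigma)\tilde U,\qquad F_1=h^{-\beta}rb\,\tilde U,\\
H=h^{-\beta}(\hat\Theta-\bar\Theta)\tilde U^{1+\gamma},\qquad F_0=-\eta^{-2}(r/\rho)^{\nu+2}.
\end{gather*}
The rescaled coefficients have H\"older seminorms at most $Cr^\beta\leq Ch^\beta$. By \eqref{R2}, $\|\tilde U(t)\|_{C^{\kappa_0}}\lesssim h^{-\delta}$. So $F_2,G_1$ in $C^{\kappa_0}(D_2)$, and $F_1,H$ in $L^\infty$, are bounded by $Ch^{-\delta}$.

We choose a barrier according to the information at time $s$:
$$
\ell(t):=\begin{cases}40^{-\nu},&\mbox{if }s=0\mbox{ or }\rho(s,v_0)\geq42r,\\ 1-t/\eta,&\mbox{otherwise.}\end{cases}
$$
In every case $w(0)\leq\ell(0)$ and $F_0-\ell'\leq0$. Indeed, if $s=0$, then $w(0)\leq0$ on $\Omega_0$. If $\rho(s,v_0)\geq42r$, then $\rho\geq40r$ at the bottom of the box, and $w(0)\leq40^{-\nu}$. In the remaining case \eqref{Tri} gives $\rho\leq45r$ in the whole box, so $F_0\leq-1/\eta$.

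Subtracting $\ell$ from $w$ replaces $F_0$ by $F_0-\ell'$ and adds $\hat a\ell$, $\hat\sigma\ell$, $rb\ell$, $\xi\ell$ to $F_2,G_1,F_1,H$. Since $|\ell|\leq1$, Lemma \ref{LeMax} applies to $ch^\delta(w-\ell)$, with $2\eta$ in place of $\eta$. By the polynomial H\"older bounds for $\hat u$ and $U$ we have $\|\bS'\|_p\lesssim N^C$, so the second term in that lemma is smaller than the first if $m$ is large. By Chebyshev's inequality and \eqref{Del}, outside a negligible event,
\begin{align}\label{Box}
w\leq\ell+h^{-2\delta}\eta^{\kappa_1}\leq\ell+h^\delta\quad\mbox{in }D_1
\end{align}
up to the stopping time, for all boxes.

(ii) Suppose that $\Omega_0$, \eqref{Box} and \eqref{Far} for $\hat u$ hold, and that $\tau^*\leq\tau$. Since $h^\beta r_0^{-\nu}>1$, the inequality cannot fail where $|z|\geq1/h$. It follows that $\tau^*>0$ and that equality holds at some $(\tau^*,z^*)$ with $|z^*|\leq1/h$.

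Put $\rho^*:=\rho(\tau^*,v^*)$ and choose $r\in(\rho^*/20,\rho^*/10]$. Choose $s$ with $\tau^*-s\in[\eta r^2,2\eta r^2)$, or $s=0$ if $\tau^*<\eta r^2$. Choose $v_0$, and then $x_0$, so that $z^*$ corresponds to a point of $D_1$ at time $\tau^*$. By \eqref{Tri}, $\rho\geq\rho^*-4r>r$ in this box up to time $\tau^*$, so \eqref{Box} applies at the point of contact. There $\ell\leq40^{-\nu}$ for either choice of the barrier, while $w=(r/\rho^*)^\nu>20^{-\nu}$. For small $h$ this contradicts \eqref{Box}.
\end{proof}

We now return to the original time variable. Define the \emph{window}
$$
{\mathcal W}:=\{(x,v):|x-\bar x|\leq h,\ |v|\leq1/h\}.
$$

\begin{lemma}\label{LeLoc}
Outside a negligible event, $|u-\hat u|\leq1$ on $[\varsigma,\varsigma+h^3]\times{\mathcal W}$.
\end{lemma}

\begin{proof}
Let $w:=u-\hat u$ and fix $m$. Take cutoff functions $\chi_0,\dots,\chi_m$ of $x$, supported in $|x-\bar x|\leq2h$, with $|\nabla\chi_i|\lesssim1/h$, such that $\chi_0=1$ on $|x-\bar x|\leq h$ and $\chi_{i+1}=1$ on the support of $\chi_i$. They commute with velocity derivatives, and the two sets of coefficients agree on their supports. So $\chi_iw$ solves \eqref{Lin} with zero initial value, a bounded $\xi$, and the single free term $F_0=(v\cdot\nabla\chi_i)w$. The required moment conditions follow from \eqref{Dec}. Put
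$$
I_i:=\mE\int_\varsigma^{\varsigma+h^3}\!\!\int|v\cdot\nabla\chi_i|\,|w|\,\dif z\dif t.
$$
By Proposition \ref{PrLin}(iii), whose constants do not depend on $\xi$, we have $\mE\|\chi_iw(\varsigma+t)\|_{L^1}\lesssim I_i$ for $t\leq h^3$. The weighted mass bounds for $u$ and $\hat u$ show that $I_m\lesssim1$ and that the region $|v|>1/h$ contributes $O(h^m)$ to each $I_i$. Thus
$$
I_i\lesssim h^{-2}h^3I_{i+1}+h^m,
$$
and so $I_0\lesssim h^m$. By \eqref{M2}, $\sup_{t\leq\varsigma+h^3}\|\chi_0w(t)\|_{L^1}\leq h^{m/2}$ with probability $1-O(h^{m/2})$. As $m$ is arbitrary, we conclude by \eqref{X}, \eqref{Int} and \eqref{Poly}.
\end{proof}

\subsection{Proof of Theorem \ref{ThUp}}
Let $\varsigma\leq T$ be a stopping time. By Lemmas \ref{LeCom} and \ref{LeLoc}, on $\Omega_0$ and outside a negligible event,
$$
u(\varsigma+t,x,v)\leq2\rho(t,v)^{-\nu}+1\qquad\mbox{for }t\leq\tau,\ (x,v)\in{\mathcal W}.
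$$
The right hand side is at most $N/2+1$. It is at most $L_0$ unless $t$ is a high time.

Cover $\{|z|\leq1/h\}$ by $O(h^{-2d})$ windows, each with its own envelope, and use \eqref{Far} outside. By Corollary \ref{CoEnv}, the high times of all windows together have measure $O(h^4)<h^3/2$, outside a negligible event. Hence on $\{\|u(\varsigma)\|_{L^\infty}\leq L_0\}$, outside an event of probability $O(h^{-2d-C_3}L_0N^{d/\nu-1})$,
\begin{align}\label{Step}
\sup_{t\in[\varsigma,\varsigma+h^3]}\|u(t)\|_{L^\infty}<N,\qquad\min_{t\in[\varsigma+h^3/2,\,\varsigma+h^3]}\|u(t)\|_{L^\infty}\leq L_0.
\end{align}

Define $\varsigma_0:=0$ and
$$
\varsigma_{i+1}:=T\wedge(\varsigma_i+h^3)\wedge\inf\{t\geq\varsigma_i+h^3/2:\|u(t)\|_{L^\infty}\leq L_0\}.
$$
This sequence reaches $T$ in $O(h^{-3})$ steps, and $\|u_0\|_{L^\infty}\leq L_0$ for large $N$. Applying \eqref{Step} successively to the $\varsigma_i$, we obtain
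$$
\mP(\tau_N\leq T)\lesssim h^{-3-2d-C_3}L_0N^{d/\nu-1}=N^{\theta(3+2d+C_3+A)}N^{-(1-\gamma/\gamma_c)}.
$$
Since $\theta$ can be taken arbitrarily small, the theorem follows.\qed

\section{The critical case}\label{Sec6}

\begin{theorem}\label{ThCr}
Let $\gamma=\gamma_c$, and let $a,b,\sigma,\Theta$ be independent of $x$. Then $\zeta=\infty$ almost surely.
\end{theorem}

The proof follows the idea of Salins \cite{Sa1} and of Salins and Zhang \cite{SZ1}: the probability of reaching a new height is bounded by a part of the quadratic variation of the mass. We use Lemma \ref{LeInt} in place of their bounds on stochastic convolutions.

\begin{proof}
By {\bf (H$_3$)} and \eqref{Int}, the function $U_0(v):=\sup_{x,v'}|u_0(x,v')|{\rm e}^{-|v-v'|}$ is rapidly decreasing. Moreover, $|\nabla U_0|\leq U_0$. By comparison, it suffices to treat the $x$-independent solution $U$ of \eqref{SKE} with initial value $U_0$. Let $\tau_L$ and $\zeta$ refer to $U$. For $S>\int U_0$ put
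$$
\tau^S:=T\wedge\zeta\wedge\inf\Big\{t:\int U(t)\dif v\geq S\Big\}.
$$
Up to this time $\int U\<v/R\>^{-d-2}\dif v$ and its drift are bounded by $CS$, uniformly in $R\geq1$. So its quadratic variation has expectation at most $CS^2$. Letting $R\to\infty$ and using {\bf (H$_2$)}, we get
\begin{align}\label{QV}
\mE\int_0^{\tau^S}\cE(U^{1+\gamma}\Theta)\dif t\lesssim S^2.
\end{align}

Now $\nu=d$. Let $r\leq r_*$ be dyadic with $L:=r^{-d}>\|U_0\|_{L^\infty}$. Put $w(t,v):=U(r^2t,rv)/L$ and $\tau:=r^{-2}(\tau^S\wedge\tau_L)$, and extend $w$ by $w(0)$ to negative times. Then $w\leq1$ up to time $\tau$. For $i\in\mZ$ and $j\in\mZ^d$, let $X_{ij}$ be the supremum of $w$ on $(i,i+1]\times(j+[0,1]^d)$, and let $\tilde X_{ij}$ be its $C^{\kappa_0}$-norm on $[i-1,i+1]\times(j+[0,1]^d)$. In both, only times $t\leq\tau$ are counted.

Fix a large $p$. For $i\geq0$, Lemma \ref{LeInt}, applied from time $(i-2)^+$, gives
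$$
\mE\tilde X_{ij}^p\lesssim\sum_{i-2\leq i'\leq i,\ |j'-j|\leq C}\mE X_{i'j'}^p.
$$
On the other hand, for every $\eps>0$,
$$
X_{ij}\leq\eps\tilde X_{ij}+C_\eps\int_{i-1}^{i+1}\1_{t\leq\tau}\int_{j+[0,1]^d}w\,\dif v\dif t.
$$
We sum the $p$-th moments over $i\geq0$ and $j$. The sum is finite by \eqref{Dec}, so for small $\eps$ the terms with $\tilde X_{ij}$ can be absorbed. Negative times contribute $O(L^{1-p})$. If $\tau_L\leq\tau^S$, then some $X_{ij}$ equals one. Therefore
\begin{align}\label{Cr}
\mP(\tau_L\leq\tau^S)\lesssim L^{1-p}+\mE\int_0^{\tau^S\wedge\tau_L}r^{-2}\sum_Q\Big(\frac1{L|Q|}\int_QU\Big)^p\dif t,
\end{align}
where $Q$ runs over the dyadic cubes of side $r$.

For a Riesz kernel, we replace $p$ by $2+2\gamma$ and use Jensen's inequality. The integrand in \eqref{Cr} is then at most $r^{-\alpha}\sum_Q(\int_QU^{1+\gamma})^2$. The sum of $r^{-\alpha}$ over those $r$ for which $v,v'$ lie in one cube is at most $C|v-v'|^{-\alpha}$. For white noise, the integrand is at most $L^{3-p}\int U^p\1_{U\leq L}$, whose sum over $r$ is at most $C\int U^3$. In both cases the sum of the integrands over $r$ is at most $C\cE(U^{1+\gamma}\Theta)$.

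By \eqref{QV}, the probabilities in \eqref{Cr} are summable, and so they tend to zero. It follows from \eqref{M2} that $\mP(\zeta\leq T)\lesssim1/S$. Since $S$ and $T$ are arbitrary, the proof is complete.
\end{proof}

\end{document}
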